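\documentclass[a4paper,11pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Recurrent extensions of self-similar Markov processes without the scaling assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $X$ be a self-similar Markov process in $\RR^d$ that is absorbed at $0$. The known criteria for a recurrent extension that leaves $0$ continuously concern extensions that are themselves self-similar. We remove this restriction. Cram\'er's condition turns out to be necessary and sufficient for the existence of any such extension: always on the line, and in every dimension for Feller processes whose maximum has comparable tails from all directions. On the line we list all the extensions. In higher dimensions an additional Doeblin condition makes the extension unique, and hence self-similar. Without comparability the equivalence fails, already in the plane, and we give the exact criterion that replaces it.
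\end{abstract}

\section{Introduction and main results}

Lamperti \cite{La} asked how a positive self-similar Markov process of index $\alpha$ can be continued once it has reached $0$. After work of Vuolle-Apiala \cite{VA} and Rivero \cite{R05}, Fitzsimmons \cite{F} and Rivero \cite{R07} showed that a self-similar recurrent extension leaving $0$ continuously exists exactly when the underlying L\'evy process has a Cram\'er number in $(0,\alpha)$. Pant\'i, Pardo and Rivero \cite[Theorem 1.2]{PPR} obtained the same criterion on the real line, in terms of a Markov additive process (MAP), and conjectured that their approach extends to $\RR^d$. Kyprianou, Rivero and Satitkanitkul \cite{KRS} treated isotropic stable processes killed outside a cone, and Baguley, D\"oring and Shi \cite{BDS} treated time-changed L\'evy processes.

In all these works the extension is required to be self-similar or, in \cite{BDS}, invariant under a substitute for scaling. This forces the occupation measure of its excursions to be homogeneous, which is the starting point for proving necessity and uniqueness. Two questions therefore remain. Can a process that fails Cram\'er's condition still leave $0$ continuously, in a way that breaks the scaling? Can a process that satisfies it do so in more than one way? We address both, in every dimension.

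Our main tool is the convergence of Martin kernels along the paths of an extremal excursion measure, in the spirit of Dynkin \cite{Dy71,Dy78}. We use it to compare a measure with its own dilations, as in the Choquet--Deny theorem \cite{CD}. The construction of excursions from an excessive measure follows the idea of \cite{F}, and the limit procedure that produces Cram\'er's condition is Patterson's \cite{Pa}. The general criterion is an analogue of the condition of Harris \cite{Ha} and Veech \cite{Ve} for a transient chain to have an invariant measure.

We now fix the setting. Let $S$ be a compact subset of the unit sphere of $\RR^d$ and let $E=\{ru:r>0,\,u\in S\}$. Let $(\xi,J)$ be a possibly killed MAP on $\RR\times S$. Put $Z_t=e^{\xi(t)}J(t)$, with $Z_t=0$ after killing. Thus $Z$ is a c\`adl\`ag strong Markov process, with laws $\PP_x$, and $cZ$ under $\PP_x$ has the law of $Z$ under $\PP_{cx}$. For $\alpha>0$, the self-similar Markov process $X$ is the time change of $Z$ by the inverse of $\int_0^t|Z_s|^\alpha\dd s$, absorbed at $0$ at time $T_0=\int_0^\infty|Z_s|^\alpha\dd s$. This is the Lamperti--Kiu representation \cite{CPR,ACGZ}, and the real-valued case is $S=\{\pm1\}$. We suppose that $T_0$ and
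\[
M=\sup_{t\ge0}|X_t|=\sup_{t\ge0}|Z_t|
\]
are a.s.\ finite. The following Feller-type assumption is in force throughout. It is automatic when $S$ is finite.
\begin{description}
\item[(F)] The law of $Z$ on Skorokhod space depends continuously on $x\in E$, and $\sup_{u\in S}\PP_u(M>r)\to0$ as $r\to\infty$.
\end{description}

We call $\theta>0$ a \emph{Cram\'er number} if there is a probability measure $\mu$ on $S$ such that
\begin{equation}\label{cramer}
\int_S\mu(\dd u)\,\EE_u\big[e^{\theta\xi(t)};J(t)\in\cdot\,\big]=\mu,\qquad t\ge0.
\end{equation}
For a finite irreducible $J$, the Perron--Frobenius theorem shows that this is Assumption~1.1 of \cite{PPR}.

A \emph{recurrent extension} is a c\`adl\`ag strong Markov process on $E\cup\{0\}$ that behaves like $X$ up to $T_0$, for which $0$ is regular and recurrent, and which spends zero time at $0$. \emph{No scaling property is required of it.} An \emph{excursion measure} is a non-zero measure $\nn$ on paths, with canonical filtration $(\FF_t)$ and shifts $(\vartheta_t)$, such that
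\begin{enumerate}
\item $\nn$-a.e.\ $T_0>0$ and $X_t=0$ for $t\ge T_0$;
\item under $\nn$, $(X_t,t>0)$ is Markov with the semigroup of $X$;
\item $\nn(1\wedge T_0)<\infty$.
\end{enumerate}
It is called \emph{continuous} if $X_{0+}=0$ a.e. A recurrent extension is determined by its excursion measure \cite{It}, and it \emph{leaves $0$ continuously} if that measure is continuous. Conversely, by Salisbury \cite{Sa}, a continuous excursion measure $\nn$ comes from a recurrent extension provided that $\nn(M>r)<\infty$ for all $r>0$ and that every excursion measure $\nn'\le\nn$ has infinite mass. Both provisos hold in our setting, by Lemma~\ref{undern}. So the extensions that leave $0$ continuously correspond to the continuous excursion measures, taken up to a constant factor.

For $c>0$, let $H_c\nn$ be the image of $\nn$ under $\omega\mapsto c\,\omega(c^{-\alpha}\cdot)$. For a measure on $E$, $H_c$ denotes the image under $x\mapsto cx$. The extension is self-similar if and only if, for some $\theta\in(0,\alpha)$, $H_c\nn=c^\theta\nn$ for all $c$; see \cite[Lemma 2]{R05}. We call $\nn$ \emph{extremal} if $\FF_{0+}$ is trivial under $\nn$. By Dynkin's theorem \cite{Dy71,Dy78}, every excursion measure is an integral of extremal ones, obtained by disintegrating $(1-e^{-T_0})\nn$ over $\FF_{0+}$. If $\nn$ is continuous, so are almost all of its components.

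Our first result uses a weak Harnack condition and, for uniqueness, a Doeblin condition.
\begin{description}
\item[(H)] There is $C\ge1$ with $\PP_u(M>Cr)\le C\,\PP_v(M>r)$ for all $u,v\in S$ and $r>0$.
\item[(D)] There is a non-zero measure $\pi$ on $E$ with $\int_0^\infty e^{-t}\PP_x(X_t\in\cdot)\dd t\ge\pi$ whenever $1\le|x|\le2$.
\end{description}
Condition (H) involves no moments, no densities and no recurrence of $J$.

\begin{thm}\label{thmH}
Assume \textup{(H)}. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a Cram\'er number $\theta\in(0,\alpha)$;
\item[(ii)] there is $\theta\in(0,\alpha)$ such that, for all $u\in S$ and $\beta>0$, $\EE_u[M^\beta]<\infty$ if and only if $\beta<\theta$;
\item[(iii)] there is a self-similar recurrent extension that leaves $0$ continuously;
\item[(iv)] there is a recurrent extension, self-similar or not, that leaves $0$ continuously.
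\end{enumerate}
In this case the numbers $\theta$ in \textup{(i)} and \textup{(ii)} agree. There is a constant $C$ such that every continuous excursion measure, normalised by $\nn(M>1)=1$, satisfies
\begin{equation}\label{tails}
C^{-1}\le r^{\theta}\,\nn(M>r)\le C,\qquad C^{-1}\le t^{\theta/\alpha}\,\nn(T_0>t)\le C,\qquad r,t>0.
\end{equation}
If \textup{(D)} also holds, the extension in \textup{(iv)} is unique, hence self-similar, and for some $c>0$
\[
\int_0^\infty\nn\big(f(X_t),t<T_0\big)\dd t=c\int_0^\infty\!\!\int_S f(ru)\,r^{\alpha-1-\theta}\mu(\dd u)\dd r .
\]
\end{thm}

On the line no hypothesis is needed. For finite $S$ and $u\in S$, let $\Gamma_u$ be the closed subgroup of $(0,\infty)$ generated by the support of $\int_0^\infty\PP_u(e^{\xi(t)}\in\cdot,\,J(t)=u)\dd t$. It depends only on the communicating class $\CC$ of $u$, as we check in Section~\ref{secfin}, and we write it $\Gamma_\CC$.

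\begin{thm}\label{thmfin}
Let $S$ be finite, for instance $d=1$. Then \textup{(i)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thmH} are equivalent. Each extremal continuous excursion measure starts in a single communicating class $\CC$ and satisfies $H_c\nn=c^\theta\nn$ for $c\in\Gamma_\CC$, where $\theta\in(0,\alpha)$ depends only on $\CC$. Two such measures that start in the same class differ by a dilation and a constant factor.

In particular, let $J$ be irreducible and let \textup{(i)} hold.
\begin{enumerate}
\item[(a)] If $\Gamma_S=(0,\infty)$, exactly one recurrent extension leaves $0$ continuously, and it is self-similar.
\item[(b)] If $\Gamma_S=a^{\mathbb Z}$ with $a>1$, the continuous excursion measures are the measures $\int_{[1,a)}H_c\nn_0\,\rho(\dd c)$, where $\nn_0$ is fixed and $\rho$ is any finite non-zero measure.
\end{enumerate}
\end{thm}

For $S=\{\pm1\}$, the extension in (a) is therefore the one described in \cite[Theorem 1.2]{PPR}.

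The implication (i)$\Rightarrow$(iii) holds without (H), by Corollary~\ref{corcramer}. One might hope that (iv)$\Rightarrow$(i) also holds in general, or at least under (D). This is false.

\begin{thm}\label{thmcounter}
For every $\alpha>0$ there is a self-similar Markov process in $\RR^2$ that satisfies \textup{(F)} and \textup{(D)}, whose MAP is unkilled and has bounded jumps, and for which \textup{(iv)} holds while \textup{(i)} and \textup{(iii)} fail.
\end{thm}

Our last result gives the criterion that is valid without (H). Let $\tau_r=\inf\{t\ge0:|X_t|>r\}$. For a sequence $\mathbf r$ of radii $1=r_0>r_1>\cdots\downarrow0$, set
\[
\Omega_{\mathbf r}=\{M>1\}\cap\big\{|X_{\tau_{r_j}}|\le r_{j-1}\vee|X_0|\ \text{ for all }j\ge1\big\}.
\]
This is the event that $X$ leaves the unit ball and that its running maximum skips none of the shells defined by $\mathbf r$.

\begin{thm}\label{thmgen}
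\begin{enumerate}
\item[(a)] A recurrent extension that leaves $0$ continuously exists if and only if, for some $\mathbf r$,
\[
\limsup_{x\to0}\frac{\PP_x(\Omega_{\mathbf r})}{\EE_x[1\wedge T_0]}>0 .
\]
\item[(b)] Suppose that $\sup_{u\in S}\EE_u[\sup_{t\le1}e^{\beta\xi(t)}]<\infty$ for some $\beta>\alpha$. Then such an extension exists if and only if
\[
\limsup_{x\to0}\frac{\PP_x(M>1)}{\EE_x[1\wedge T_0]}>0,
\]
and in this case there is a Cram\'er number in $(0,\alpha]$.
\end{enumerate}
\end{thm}

With light tails, then, Cram\'er's criterion can fail only at the critical value $\theta=\alpha$, and Theorem~\ref{thmcounter} shows that it does fail there. All our results need $S$ compact and (F), so they do not cover the open cones of \cite{KRS}.

Section 2 contains examples, the last of which proves Theorem~\ref{thmcounter}. Section 3 gives an existence theorem for excursion measures and the two lemmas that take the place of the scaling assumption. The other three theorems are proved in Section 4.

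\section{Examples}

\subsection{Stable processes}
Let $X$ be a real stable process of index $\alpha\in(1,2)$, absorbed at $0$. If it has jumps of both signs, then $J$ is irreducible and $\Gamma_S=(0,\infty)$. The Cram\'er number is $\alpha-1$ \cite[Section 2.1]{PPR}. By Theorem~\ref{thmfin}, the stable process itself is the only recurrent extension that leaves $0$ continuously.

If there are no positive jumps, each sign is a communicating class. Two self-similar extensions leave $0$ continuously. One is the stable process, with $\theta=\alpha-1$. The other is reflected at its supremum after $T_0$, and has $\theta=1$. By Theorem~\ref{thmfin} there are at most two extremal measures up to factors, so the continuous excursion measures are the non-negative combinations of these two. When both coefficients are positive, the extension is not self-similar.

\subsection{Processes satisfying the Harnack condition}
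Condition (H) holds with $C=1$ whenever the law of $\xi$ does not depend on $J(0)$, in particular for isotropic processes.

Next let $d\ge2$, and let $Z$ be the diffusion with generator $|x|^2\sum a_{ij}(x/|x|)\partial_{ij}+|x|\sum b_i(x/|x|)\partial_i$, where the coefficients are smooth and $a$ is positive definite. The function $\PP_x(M>1)$ is harmonic in the punctured unit ball, so (H) follows from Harnack's inequality. The resolvent density is positive and lower semicontinuous, which gives (D).

For a singular example, let $Z$ jump at rate one from $x$ to $Ax$. Here the matrices $A$ are i.i.d., with positive entries whose ratios are at most a constant $b$, and $S$ is the set of positive unit vectors with $u_i\le bu_j$ for all $i,j$. Any $u,v\in S$ satisfy $u\le Cv$ coordinatewise. Multiplication by $A$ preserves this inequality, so (H) holds whatever the law of $A$.

\subsection{Spirals}
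The curves $r\mapsto r(r^{\mathrm i}u_1,r^{\mathrm i\sqrt2}u_2)$, with $|u|=1$, partition $\mathbb C^2\setminus\{0\}$. Let $X$ move along these curves so that $|X|$ is a Brownian motion absorbed at $0$. Then $\alpha=2$, (H) holds and $\theta=1$. Placing It\^o's measure on one curve with $u_1u_2\ne0$ gives a continuous excursion measure $\nn$. For each $c\ne1$, the measure $H_c\nn$ lives on a different curve. So without (D), the bounds \eqref{tails} cannot be improved to exact scaling, even along a discrete group.

\subsection{A counterexample in the plane}
\begin{proof}[Proof of Theorem~\ref{thmcounter}]
Write $Z=e^{\xi+\mathrm i\phi}$. Between jumps, let $\dot\xi=1$ and $\dot\phi=2\sin^4(\phi/2)$. At rate $\alpha(1-\frac12\sin\phi)$, let $Z$ jump from $z$ to $\eps|z|W$, where $W$ is uniform on $\{\frac12\le|w|\le1,\ \pi\le\arg w\le\frac{3\pi}2\}$ and $\eps<1$ is chosen below. The law of $Z$ is continuous in the starting point. For $1\le|x|\le2$, the radius just before the first jump has a density bounded below on $[2,3]$, and (D) follows.

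For $\phi\in(0,2\pi)$ put $y=-\cot(\phi/2)$. Then $\dot y=1/(1+y^2)$, and the jump rate is $\alpha(1+y\dot y)$. So the probability of no jump during $[0,t]$ is
\begin{equation}\label{nojump}
\exp\big(-\alpha t-\alpha(y_t^2-y_0^2)/2\big),
\end{equation}
where $y_t$ follows the flow. Let $I=\int_\RR e^{-\alpha y^2/2}(1+y^2)\dd y$. Starting from $x$, the expected integral of $|Z|^\alpha$ up to the first jump is at most $I|x|^\alpha e^{\alpha y_0^2/2}$. The expectation of $|Z|^\alpha$ just after that jump is at most $\frac32\alpha\eps^\alpha$ times this bound. After any jump, $y\in[0,1]$. Choose $\eps$ with $\frac32\alpha\eps^\alpha Ie^{\alpha/2}\le\frac12$. Summing a geometric series gives
\begin{equation}\label{meanT}
\EE_x[T_0]\le C|x|^\alpha e^{\alpha y_0^2/2}.
\end{equation}
From $\phi=0$ the first jump also comes in finite time, so $T_0<\infty$ a.s.\ from every point.

The flow spends a bounded time outside any neighbourhood of $\phi=0$. Hence the time average of the jump rate along the flow tends to $\alpha$, uniformly in the initial angle. So for $\gamma<\alpha$, the radius before the first jump has a $\gamma$-th moment that is bounded over $u\in S$. For the path after that jump, use $M^\alpha\le|X_0|^\alpha+\alpha T_0$ and \eqref{meanT}. We obtain
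\begin{equation}\label{subcrit}
\sup_{u\in S}\EE_u[M^\gamma]<\infty\qquad\text{for all }0<\gamma<\alpha,
\end{equation}
which completes the verification of (F).

Let $x_t$ be the point of radius $e^{-t}$ from which the flow arrives at $y=0$ at time $t$. By \eqref{nojump} and \eqref{meanT},
\[
\PP_{x_t}(M>1)\ge|x_t|^\alpha e^{\alpha y_0^2/2}\ge C^{-1}\EE_{x_t}[T_0].
\]
Since $\xi(s)\le\xi(0)+s$, Theorem~\ref{thmgen}(b) applies and gives (iv).

A self-similar continuous excursion measure would have $\nn(M>r)=cr^{-\theta}$, with $c>0$ and $\theta<\alpha$. The radius has no upward jumps, so \eqref{subcrit} and the Markov property at $\tau_r$ would give $\nn(M>1)\le C_\gamma r^{\gamma-\theta}$ for $r<1$. Taking $\gamma\in(\theta,\alpha)$ and letting $r\to0$ gives a contradiction. Thus (iii) fails, and so does (i), by Corollary~\ref{corcramer}.
\end{proof}

\section{Some properties of excursion measures}

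Functions on $E$ are taken to vanish at $0$. Let $U$ and $V$ be the potential kernels of $X$ and $Z$ on $E$, so that $U(x,\dd y)=|y|^\alpha V(x,\dd y)$. We use the excessive functions
\[
p_r(x)=\PP_x(M>r),\qquad p=p_1,\qquad q(x)=\EE_x[1\wedge T_0].
\]
By scaling, $p_r(x)=p(x/r)$, and $p$ is non-decreasing along rays. Put $A_t=\int_0^t|X_s|^{-\alpha}\dd s$ and $\dd A_t=|X_t|^{-\alpha}\dd t$. For an excursion measure $\nn$ we write
\[
N(r)=\nn(M>r),\qquad m(f)=\nn\Big(\int_0^{T_0}f(X_t)\dd A_t\Big),
\]
and we call $m$ its \emph{occupation measure}. The occupation measure of $H_c\nn$ is $H_cm$.

\subsection{Preliminary estimates}

\begin{lem}\label{basic}
There are $\delta\in(0,1)$ and $C<\infty$ such that the following hold for $x\in E$ and $r>0$.
\begin{enumerate}
\item[(a)] With $\PP_x$-probability at least $1/2$, the radius stays in $(|x|/2,2|x|)$ up to time $\delta$ for $Z$, and up to time $\delta|x|^\alpha$ for $X$.
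\item[(b)] $\sup_{u\in S}\PP_u(\sup_{s\ge t}|Z_s|>r)\to0$ as $t\to\infty$.
\item[(c)] $p_{2r}(x)\le CV(x,\{|y|>r\})$ and $V(x,\{r<|y|\le2r\})\le Cp_r(x)$. The second bound also holds for the expected number of integers $l\ge0$ with $r<|Z_l|\le2r$.
\item[(d)] $p_r(x)\le2\PP_x(T_0>\delta r^\alpha)$, $\ U(x,\{|y|\le r\})\le C\EE_x[(M\wedge r)^\alpha]$, and
\[
C^{-1}\EE_x[(M\wedge r)^\alpha]\le\EE_x[T_0\wedge r^\alpha]\le C\EE_x[(M\wedge r)^\alpha].
\]
\item[(e)] $Vf$ is continuous for $f\in C_c(E)$, and the law of $M$ is weakly continuous in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F), the laws of $Z$ under $\PP_u$, $u\in S$, are tight. With scaling this gives (a).

Since $T_0<\infty$, the lower semicontinuous functions $u\mapsto\PP_u(\inf_{s<t}|Z_s|<\eps)$ increase to $1$ as $t\to\infty$. By Dini's theorem they do so uniformly. The strong Markov property and the second part of (F) now give (b).

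The first bound in (c) follows from (a) applied at $\tau_{2r}$. By (b), there is an integer $t_0$ such that $\PP_y(\sup_{s\ge t_0}|Z_s|>|y|/2)\le1/2$ for all $y$. So from each visit to the annulus, $Z$ leaves it for good within time $t_0$ with probability at least $1/2$. This gives the other two bounds.

In (d), the first bound is (a) applied at $\tau_r$. Integrating it in $r$ gives the left inequality of the display. The bound on $U$ follows from (c) by summing over dyadic annuli. The right inequality then follows from $T_0\wedge r^\alpha\le r^\alpha\one_{\{M>r\}}+\int_0^{T_0}\one_{\{|X_t|\le r\}}\dd t$.

Finally, (F) gives (e) for the process stopped at a fixed time of a.s.\ continuity. By (b) and (c), the error made by stopping at a large time is small, locally uniformly in $x$.
\end{proof}

In particular $X$ and $Z$ are transient. We may therefore use the following facts from \cite{G}. Every excessive function, and every excessive measure, is an increasing limit of potentials. Also, if $(P_t)$ is the semigroup of $X$ on $E$, an excessive measure $\bar m$ with $\bar mP_t\downarrow0$ equals $\int_0^\infty\nn_t\dd t$ for a unique entrance law $(\nn_t)$ \cite[Theorem 5.25]{G}. An entrance law determines a Markov measure on paths indexed by $(0,\infty)$.

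\begin{lem}\label{undern}
Let $\nn$ be an excursion measure. Then the bounds in Lemma~\ref{basic}\textup{(c)} on $V$, and those in \textup{(d)}, hold with $\nn$ in place of $\PP_x$. In particular $N(r)<\infty$, $\nn(1\wedge M^\alpha)<\infty$, and $m$ is a Radon measure on $E$. It determines $\nn$. If $\nn$ is continuous, it has infinite mass, and
\begin{equation}\label{mart}
N(r)=\nn\big(p_r(X_{\tau_\eps}),\tau_\eps<\infty\big),\qquad0<\eps\le r.
\end{equation}
\end{lem}

\begin{proof}
Apply the Markov property at time $s$ and let $s\downarrow0$ to get the bounds. The measure $|x|^\alpha m(\dd x)$ is the integral of the entrance law, so it determines $\nn$. Identity \eqref{mart} is the strong Markov property at $\tau_\eps>0$. By (F), $p_r(X_{\tau_\eps})\to0$ a.e.\ as $\eps\to0$. If $\nn$ were finite, \eqref{mart} would give $N\equiv0$.
\end{proof}

Fix $\lambda>0$. Define kernels on $E$ and on $S$ by
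\[
Kf(x)=\lambda\int_0^\infty e^{-\lambda t}\EE_x[f(Z_t)]\dd t,\qquad K_\beta f(u)=\int_EK(u,\dd y)\,|y|^\beta f(y/|y|).
\]
Since $\sum_{j\ge1}K^j=\lambda V$, Lemma~\ref{basic}(c) gives, for $\beta>0$,
\begin{equation}\label{green}
C_\beta^{-1}\EE_u[M^\beta]\le\sum_{j\ge1}K_\beta^j1(u)\le C_\beta\EE_u[M^\beta].
\end{equation}
For an occupation measure $m$, the Markov property and Fubini's theorem give
\begin{equation}\label{mK}
mK(f)=\nn\Big(\int_0^{T_0}f(X_t)\,(1-e^{-\lambda A_t})\dd A_t\Big).
\end{equation}
So $mK\le m$, with equality if and only if $A_t=\infty$ for all $t>0$, $\nn$-a.e.

For a finite measure $\mu$ on $S$, let $m_{\theta,\mu}=r^{-\theta-1}\dd r\,\mu(\dd u)$ in polar coordinates. These are exactly the Radon measures with $H_cm=c^\theta m$ for all $c$, and $m_{\theta,\mu}K=m_{\theta,\mu K_\theta}$.

\begin{lem}\label{subinv}
Let $\mu$ be a probability measure on $S$ with $\mu K_\theta\le\mu$. Then $\mu-\mu K_\theta$ does not charge $\{u:\EE_u[M^\theta]=\infty\}$. If $\mu K_\theta=\mu$, then \eqref{cramer} holds.
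\end{lem}

\begin{proof}
The first claim follows from $\sum_{j\ge0}(\mu-\mu K_\theta)K_\theta^j\le\mu$ and \eqref{green}. For the second, let $g(t)$ be the mass that the left side of \eqref{cramer} gives to a fixed set. Then $e^{-\lambda t}g(t)=\lambda\int_t^\infty e^{-\lambda s}g(s)\dd s<\infty$, so $g$ is constant.
\end{proof}

\subsection{Existence theorem}

\begin{thm}\label{exist}
Let $\nu_j$ be measures on $E$ with $\nu_jV\uparrow m\ne0$. Suppose that $\sup_j\nu_j(q)<\infty$, and that $\sup_j\nu_j(p_r)\to0$ as $r\to\infty$. Then there is an excursion measure $\nn$, on paths indexed by $(0,\infty)$, with occupation measure $m$. For every excessive function $h$,
\begin{equation}\label{energy}
\lim_{t\downarrow0}\nn(h(X_t))=\lim_j\nu_j(h).
\end{equation}
Moreover, $X_{0+}=0$ a.e.\ on $\{\liminf_{t\downarrow0}|X_t|=0\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{basic}(d), $\sup_j\nu_jU(|y|\le r)<\infty$ for each $r$. So $\bar m=|x|^\alpha m=\lim\nu_jU$ is Radon and excessive for $X$. Also
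\[
\PP_{\nu_j}(T_0>t)\le\nu_j(p_r)+t^{-1}\nu_jU(|y|\le r),
\]
so $\sup_j\PP_{\nu_j}(T_0>t)\to0$ as $t\to\infty$. For $0\le f\in C_c(E)$ we get
\[
\bar mP_tf=\lim_j\nu_jP_tUf\le\|Uf\|_\infty\sup_j\PP_{\nu_j}(T_0>t)\to0 .
\]
Hence $\bar m$ is the integral of an entrance law. Let $\nn$ be the associated Markov measure.

Both limits in \eqref{energy} are increasing, and both equal $\bar m(f)$ when $h=Uf$. The general case follows by monotone approximation. Taking $h=q$ gives $\nn(1\wedge T_0)<\infty$, and so $N(r)<\infty$ as in Lemma~\ref{undern}.

Each time that $|X|$ exceeds $r$, it stays above $r/2$ for a time $\delta r^\alpha$ with probability at least $1/2$. So the paths that make $l$ downcrossings of $[r/2,r]$ during $[s,\delta r^\alpha]$ have measure at most $2^{-l}N(r)$. Let $s\downarrow0$ and then $l\to\infty$. For each rational $r$ there are a.e.\ finitely many such downcrossings near time $0$, which proves the last claim.
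\end{proof}

\begin{cor}\label{corcramer}
If \eqref{cramer} holds with $\theta\in(0,\alpha)$, then $m_{\theta,\mu}$ is the occupation measure of a continuous excursion measure, and $H_c\nn=c^\theta\nn$ for all $c>0$.
\end{cor}

\begin{proof}
By \eqref{cramer}, $m=m_{\theta,\mu}$ is invariant for $Z$. So it is an increasing limit of potentials $\nu_jV$. Lemma~\ref{basic}(c) gives $\nu_j(p_{2r})\le Cm(|y|>r)=Cr^{-\theta}/\theta$. As $\theta<\alpha$, Lemma~\ref{basic}(d) then bounds $\nu_j(q)$, and Theorem~\ref{exist} applies. Since $mK=m$, identity \eqref{mK} gives $A_t=\infty$ for all $t>0$. This forces $\liminf_{t\downarrow0}|X_t|=0$, so $\nn$ is continuous. The scaling of $\nn$ follows from that of $m$.
\end{proof}

\subsection{Self-similarity property}

In this subsection $\nn$ is a continuous excursion measure with $N(1)>0$. The last condition can always be arranged by a dilation. Put
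\[
\eta_k=\nn\big(X_{\tau_{2^{-k}}}\in\cdot\,,\ \tau_{2^{-k}}<\infty\big),\qquad R(x,\cdot)=\int_0^\infty e^{-t}\PP_x(X_{t|x|^\alpha}\in\cdot)\dd t\quad\text{on }E.
\]
Then $R(cx,\cdot)=H_cR(x,\cdot)$, and by \eqref{mart}, $\eta_k(p_r)=N(r)$ for large $k$.

Let $\mathcal H$ be the linear span of the functions $p_r$, $r>0$, and $Vf$, $f\in C_c(E)$. It is stable under $h\mapsto h(c\,\cdot)$. Define $\ell(h)=\lim_{t\downarrow0}\nn(h(X_t))$ on $\mathcal H$, so that $\ell(p_r)=N(r)$ and $\ell(Vf)=m(f)$.

\begin{lem}\label{key}
If $\nn$ is extremal, $h\in\mathcal H$ and $\ell(h)=0$, then $\eta_k(|h|)\to0$ and $\eta_kR(|h|)\to0$.
\end{lem}

\begin{proof}
We have $h(x)=\EE_x[F]$, where $F$ is a linear combination of functionals $\one_{\{M>r\}}$ and $\int f(X_t)\dd A_t$, and $\nn(F)=0$. All the $|F\circ\vartheta_s|$ are dominated by a single $\bar F\in L^1(\nn)$. Since $X_{0+}=0$, a.e.\ path has $F\circ\vartheta_s=F$ for small $s$.

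Fix $t\ge0$ and let $\sigma_k=\tau_{2^{-k}}+t|X_{\tau_{2^{-k}}}|^\alpha$. These stopping times are positive and tend to $0$ a.e. Let $B_k$ be the sign of $h(X_{\sigma_k})$, with $B_k=0$ if $\sigma_k=\infty$. By the strong Markov property and dominated convergence,
\[
\nn(|h(X_{\sigma_k})|)=\nn(B_k\,F\circ\vartheta_{\sigma_k})=\nn(B_kF)+o(1).
\]
Let $Q$ be the probability measure proportional to $(1-e^{-T_0})\nn$, and let $Y=F\,\dd\nn/\dd Q$. As $B_k\one_{\{\sigma_k<s\}}$ is $\FF_s$-measurable,
\[
|\nn(B_kF)|\le Q\big(|Q(Y\mid\FF_s)|\big)+Q(|Y|;\sigma_k\ge s).
\]
The second term vanishes as $k\to\infty$. The first vanishes as $s\downarrow0$, by backward martingale convergence, because $\FF_{0+}$ is trivial and $Q(Y)=0$.

Thus $\nn(|h(X_{\sigma_k})|)\to0$, and this quantity is at most $\nn(\bar F)$. Taking $t=0$ gives the first claim. Integrating against $e^{-t}\dd t$ gives the second.
\end{proof}

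Let $G(\nn)$ be the group of all $c>0$ for which $H_c\nn$ is proportional to $\nn$. It is closed, since $c\mapsto H_cm$ is vaguely continuous. If $G(\nn)\ne\{1\}$, there is $\theta$ with $H_c\nn=c^\theta\nn$ on $G(\nn)$. Here $\theta>0$ because $N(r)\to0$ as $r\to\infty$, and $\theta<\alpha$ because $\nn(1\wedge M^\alpha)<\infty$.

\begin{lem}\label{transfer}
Let $\nn$ be extremal. Suppose that there are measures $\zeta_k\le\eta_k+\eta_kR$ with $\limsup_k\zeta_k(p)>0$, and a measure $\rho$ on $(0,\infty)$ such that $\int\rho(\dd c)H_c\zeta_k\le\eta_kR$ for all $k$. Then $G(\nn)$ contains the support of $\rho$.
\end{lem}

\begin{proof}
Since $\zeta_k(p)\le2N(1)$, we may pass to a subsequence along which $\zeta_k(p)\to bN(1)$ with $b\in(0,\infty)$. Applying Lemma~\ref{key} to $h-\ell(h)p/N(1)$ gives $\zeta_k(h)\to b\,\ell(h)$ for all $h\in\mathcal H$.

Take $f\in C_c(E)$ with $m(f)=0$, and let $h=Vf$. Then $h(c\,\cdot)=V(f(c\,\cdot))$. By Fatou's lemma and Lemma~\ref{key},
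\[
b\int\rho(\dd c)\,|H_cm(f)|\le\liminf_k\int\rho(\dd c)\,|\zeta_k(h(c\,\cdot))|\le\liminf_k\eta_kR(|h|)=0 .
\]
By continuity, $H_cm(f)=0$ for every $c$ in the support of $\rho$. For such $c$, the functional $H_cm$ vanishes on the kernel of $m$, so it is proportional to $m$. Finally, $m$ determines $\nn$.
\end{proof}

\begin{lem}\label{diverge}
Suppose that $N(r)\le Cr^{-\theta}$. Let $S'\subset S$ be closed, and suppose that a.e.\ path has $X_t/|X_t|\in S'$ for all small $t$. Then $\sum_{k\ge0}2^{k\theta}\sup_{u\in S'}\PP_u(M>2^k)=\infty$.
\end{lem}

\begin{proof}
Consider the event that $X$ hits $\{ru:2^{-k-1}\le r\le2^{-k},\,u\in S'\}$ and afterwards leaves the unit ball. Its measure is at most $N(2^{-k-2})\sup_{u\in S'}\PP_u(M>2^k)$. On $\{M>1\}$ infinitely many of these events occur, so their measures are not summable.
\end{proof}

\section{Proofs}

\subsection{Processes satisfying (H)}

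\begin{proof}[Proof of Theorem~\ref{thmH}]
Corollary~\ref{corcramer} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

\emph{Proof of \textup{(iv)}$\Rightarrow$\textup{(ii)}.} By Dynkin's theorem there is an extremal continuous excursion measure $\nn$.

\emph{Step 1: a stronger form of \textup{(H)}.} Suppose that $\PP_v(M>r)=0$ for some $v$ and $r$. By (H), each $p_s$ then vanishes near $0$. Letting $\eps\to0$ in \eqref{mart} gives $N\equiv0$, which is impossible. So $p_r>0$ everywhere, and $N(r)>0$ for all $r$.

With $C$ as in (H), we deduce that $\inf_v\PP_v(M>C)>0$. The Markov property at $\tau_C$ gives
\[
\PP_v(M>r)\ge\PP_v(M>C)\inf_{w\in S}\PP_w(M>r/C)\ge C^{-1}\PP_v(M>C)\,\PP_u(M>r).
\]
Together with monotonicity along rays, this yields a constant $C_1$ such that
\begin{equation}\label{strongH}
p_r(x)\le C_1p_r(y)\qquad\text{whenever }|x|\le|y|,\ r>0 .
\end{equation}

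\emph{Step 2: climbing by a prescribed factor.} The probability under $\PP_u$ of visiting $\{2<|y|<L\}$ is lower semicontinuous in $u$, and it is positive for large $L$. By compactness, one $L$ serves all $u$. Iterating, for every $a\ge1$ the process started from $u$ visits the open set $O_a=\{a<|y|<La\}$ with positive probability. Hence the function
\[
R(u,O_a)=\EE_u\int_0^\infty\one_{O_a}(Z_t)\,|Z_t|^\alpha\exp\Big(-\int_0^t|Z_s|^\alpha\dd s\Big)\dd t
\]
is positive. It is lower semicontinuous by (F), so its infimum $c_a$ over $S$ is positive.

Let $R_a(x,\cdot)$ be the restriction of $R(x,\cdot)$ to $|x|O_a$, rescaled to have mass $c_a$. Then $R_a\le R$. By \eqref{strongH},
\[
C_1^{-1}c_a\,p_{r/a}\le R_ap_r\le C_1c_a\,p_{r/(La)} .
\]
Integrating against $\eta_k$, for large $k$, gives
\begin{equation}\label{sandwich}
C_1^{-1}c_aN(r/a)\le\eta_kR_a(p_r)\le C_1c_aN(r/(La)).
\end{equation}
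We also have $\eta_kR_a(p_r)\le N(r)$, since $p_r$ is excessive. Taking $a=L$ gives the doubling bound $N(r/L)\le C_1c_L^{-1}N(r)$.

\emph{Step 3: $N$ is comparable to a power.} Apply Lemma~\ref{key} to $h=N(s)p_r-N(r)p_s$. As $R_a\le R$,
\[
N(s)\,\eta_kR_a(p_r)-N(r)\,\eta_kR_a(p_s)\to0 .
\]
We insert \eqref{sandwich} and the doubling bound, and the factor $c_a$ cancels. With $C_2=C_1^3/c_L$, which depends neither on $a$ nor on $\nn$, we get
\[
\frac{N(r/a)}{N(r)}\le C_2\,\frac{N(s/a)}{N(s)},\qquad r,s>0,\ a\ge1 .
\]
Let $\overline g(a)$ and $\underline g(a)$ be the supremum and infimum over $r$ of the left side. Both are non-decreasing, $\overline g$ is submultiplicative, $\underline g$ is supermultiplicative, and $1\le\underline g\le\overline g\le C_2\underline g$. By Fekete's lemma there is $\theta\in[0,\infty)$ with $\underline g(a)\le a^\theta\le\overline g(a)$ for all $a\ge1$. Therefore
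\begin{equation}\label{power}
C_2^{-1}r^{-\theta}\le N(r)/N(1)\le C_2r^{-\theta},\qquad r>0 .
\end{equation}
Since $N(r)\to0$ as $r\to\infty$ and $\nn(1\wedge M^\alpha)<\infty$, we have $0<\theta<\alpha$.

\emph{Step 4: identification of $\theta$.} By \eqref{mart} and \eqref{strongH}, $N(1)\ge C_1^{-1}N(1/r)\,\PP_u(M>r)$ for $r\ge1$. Hence $\PP_u(M>r)\le C_1C_2r^{-\theta}$, and $\EE_u[M^\beta]<\infty$ for $\beta<\theta$. Lemma~\ref{diverge} with $S'=S$, together with \eqref{strongH}, gives $\EE_u[M^\theta]=\infty$ for every $u$. This proves (ii).

It also shows that $\theta$ does not depend on $\nn$. Integrating over extremal components, \eqref{power} extends to all continuous excursion measures. By Corollary~\ref{corcramer}, any Cram\'er number in $(0,\alpha)$ must equal $\theta$. The bounds on $T_0$ in \eqref{tails} follow from \eqref{power} and Lemma~\ref{undern}, which gives
\[
\nn(T_0>\delta r^\alpha)\ge N(r)/2,\qquad\nn(T_0>r^\alpha)\le Cr^{-\alpha}\nn\big((M\wedge r)^\alpha\big).
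\]

\emph{Proof of \textup{(ii)}$\Rightarrow$\textup{(i)}.} Fix $u_0\in S$. For $0<\beta<\theta$, the measure $\sum_{j\ge1}K_\beta^j(u_0,\cdot)$ is finite by \eqref{green}. Its normalisation $\mu_\beta$ satisfies $\mu_\beta K_\beta\le\mu_\beta$. Let $\mu$ be a weak limit point of $\mu_\beta$ as $\beta\uparrow\theta$.

Take $0\le f\in C(S)$, and $\chi\in C_c(0,\infty)$ with $0\le\chi\le1$. By (F), the function $(\beta,u)\mapsto\int K(u,\dd y)|y|^\beta\chi(|y|)f(y/|y|)$ is continuous. Its $\mu_\beta$-integral is at most $\mu_\beta(f)$. Passing to the limit and then letting $\chi\uparrow1$ gives $\mu K_\theta\le\mu$. Since $\EE_u[M^\theta]=\infty$ for all $u$, Lemma~\ref{subinv} gives \eqref{cramer}.

\emph{Uniqueness under \textup{(D)}.} We may assume that $\pi$ is carried by $\{|y|\ge\eps\}$ for some $\eps>0$. By (D) and scaling, $R(x,\cdot)\ge2^{-\alpha}H_{c|x|}\pi$ for all $x\in E$ and $c\in[1/2,1]$.

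Let $\nn$ be extremal and continuous, and put $\zeta_k=2^{-\alpha}\int\eta_k(\dd x)H_{|x|}\pi$. Then $H_c\zeta_k\le\eta_kR$ for $c\in[1/2,1]$. By \eqref{strongH}, for large $k$,
\[
\zeta_k(p)\ge2^{-\alpha}C_1^{-1}\pi(E)N(1/\eps)>0 .
\]
Lemma~\ref{transfer}, with $\rho$ the Lebesgue measure on $[1/2,1]$, gives $G(\nn)=(0,\infty)$. So, up to a factor, $m=m_{\theta,\mu}$ for a probability measure $\mu$, with $\theta$ as in \eqref{power}. By \eqref{mK} and Lemma~\ref{subinv}, $\mu K_\theta=\mu$.

It remains to show that this equation has only one probability solution. Suppose that $\mu'\ne\mu$ is another. Then $(\mu\wedge\mu')K_\theta\le\mu\wedge\mu'$, and Lemma~\ref{subinv} turns this into an equality. So $(\mu-\mu')^+$ and $(\mu-\mu')^-$ are non-zero, mutually singular solutions.

If a non-zero solution does not charge a set $B\subset S$, then from some $u\in S$ the process spends no time in the cone over $B$. By (D), $\pi$ does not charge that cone. Applying this to the two singular solutions gives $\pi=0$, a contradiction. Hence all extremal continuous excursion measures are proportional, and the proof is complete.
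\end{proof}

\subsection{Finitely many directions}\label{secfin}

\begin{proof}[Proof of Theorem~\ref{thmfin}]
Let $D_{uv}=\{c>0:cv\in\operatorname{supp}V(u,\cdot)\}$, so that $D_{uu}$ generates $\Gamma_u$. The Markov property gives $D_{uv}D_{vw}\subset D_{uw}$. For $u,v$ in a class $\CC$, both $D_{uv}D_{vu}$ and $D_{uv}D_{vv}D_{vu}$ therefore lie in $\Gamma_u$. So $\Gamma_u=\Gamma_v=\Gamma_\CC$. Moreover, with $u$ fixed, $D_{uv}$ lies in a single coset $a_v\Gamma_\CC$. It follows that the coset
\[
\chi=|X_t|\,a_{X_t/|X_t|}^{-1}\,\Gamma_\CC
\]
does not change while the direction stays in $\CC$.

Corollary~\ref{corcramer} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial. Now let $\nn$ be extremal and continuous, dilated so that $N(1)>0$. The direction never returns to a class that it has left, so it lies in one class $\CC$ at all small times. This class and the initial coset $\chi$ are $\FF_{0+}$-measurable, hence a.e.\ constant. Since $X_{0+}=0$, we have $\Gamma_\CC\ne\{1\}$.

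\emph{Scaling.} As $\eta_k(p)=N(1)$, there is $u\in S$ such that the restrictions $\zeta_k$ of $\eta_k$ to the ray through $u$ satisfy $\limsup\zeta_k(p)>0$. By dominated convergence on $\{M>1\}$, $u\in\CC$. Let $\rho$ be the restriction of $R(u,\cdot)$ to this ray, viewed as a measure on $(0,\infty)$. Its support is $D_{uu}$, and $\int\rho(\dd c)H_c\zeta_k\le\eta_kR$. By Lemma~\ref{transfer}, there is $\theta\in(0,\alpha)$ with $H_c\nn=c^\theta\nn$ for all $c\in\Gamma_\CC$.

Put $\nn^*=\nn$ if $\Gamma_\CC=(0,\infty)$, and $\nn^*=\int_1^aH_c\nn\,c^{-\theta-1}\dd c$ if $\Gamma_\CC=a^{\mathbb Z}$. Then $\nn^*$ is a self-similar continuous excursion measure. Up to a factor, its occupation measure is $m^*=m_{\theta,\mu}$ for a probability measure $\mu$.

\emph{Cram\'er's condition.} Lemma~\ref{diverge} with $S'=\CC$ gives $\EE_v[M^\theta]=\infty$ for some $v\in\CC$. The same then holds for all $v\in\CC$, since these states communicate. By Lemma~\ref{subinv}, $m^*K$ and $m^*$ agree on the rays of $\CC$. Almost every path starts on these rays, so \eqref{mK} gives $A_t=\infty$ for all $t>0$. Hence $m^*K=m^*$ everywhere, and Lemma~\ref{subinv} gives \eqref{cramer}. This proves (iv)$\Rightarrow$(i).

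\emph{Classification.} The measure $\mu$ is carried by states accessible from $\CC$. So its restriction to $\CC$ is a non-zero, non-negative left eigenvector, with eigenvalue $1$, of the matrix $(K_\theta(u,v))_{u,v\in\CC}$. This matrix has positive entries. Therefore $\mu>0$ on $\CC$, and the entries are finite.

For $u\in\CC$, scaling shows that the paths that visit the ray through $u$ above radius $\eps$ have $\nn^*$-measure $b\eps^{-\theta}$, with $b>0$. By the strong Markov property, $b\eps^{-\theta}p(\eps u)\le\nn^*(M>1)$. Thus $\theta=\sup\{\beta:\EE_u[M^\beta]<\infty\}$, which depends only on $\CC$. By the Perron--Frobenius theorem, $\mu|_\CC$ is also determined by $\CC$, up to a factor.

Now $\mu|_\CC$ gives the occupation measure of the excursions killed on leaving the rays of $\CC$, and so it determines their entrance law. This in turn determines $\nn^*$, because for $f\ge0$
\[
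\nn^*(f(X_t))=\lim_{s\downarrow0}\nn^*\big(P_{t-s}f(X_s);\,X_s/|X_s|\in\CC\big).
\]
So $\nn^*$ depends only on $\CC$, up to a factor. This settles the case $\Gamma_\CC=(0,\infty)$.

In the lattice case, let $\nn'$ be a second extremal measure that starts in $\CC$. Dilate it so that it has the same coset $\chi$ as $\nn$. The formulas that define $\nn^*$ and $(\nn')^*$ are their disintegrations according to $\chi$. Hence $H_c\nn$ and $H_c\nn'$ are proportional for a.e.\ $c$, and so are $\nn$ and $\nn'$. Statements (a) and (b) now follow from Dynkin's theorem.
\end{proof}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thmgen}\textup{(a)}]
\emph{Necessity.} Let $\nn$ be continuous, with $N(1)>0$. As $X_{\tau_\eps}\to0$ a.e., we can choose $r_j\downarrow0$ inductively so that $\nn(M>1,|X_{\tau_{r_j}}|>r_{j-1})\le2^{-j-1}N(1)$. Then $\nn(\Omega_{\mathbf r})\ge N(1)/2$. A path in $\Omega_{\mathbf r}$, shifted at $\tau_{r_j}$, is again in $\Omega_{\mathbf r}$ and starts within distance $r_{j-1}$ of $0$. Therefore
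\[
\frac{N(1)}2\le\nn\big(q(X_{\tau_{r_j}})\big)\sup_{|x|\le r_{j-1}}\frac{\PP_x(\Omega_{\mathbf r})}{q(x)}\le\nn(1\wedge T_0)\sup_{|x|\le r_{j-1}}\frac{\PP_x(\Omega_{\mathbf r})}{q(x)} .
\]
Letting $j\to\infty$ gives the condition.

\emph{Sufficiency.} Take $x_k\to0$ and $b>0$ with $\PP_{x_k}(\Omega_{\mathbf r})\ge b\,q(x_k)$. For $j\ge1$ let
\[
\Omega_j=\{M>r_j\}\cap\{|X_{\tau_{r_i}}|\le r_{i-1}\vee|X_0|\text{ for all }i\ge j\},\qquad\nu_j^k=\frac{\PP_{x_k}(X_{\tau_{r_j}}\in\cdot\,,\Omega_j)}{q(x_k)} .
\]
The event $\Omega_j$ is determined at time $\tau_{r_j}$, and $\Omega_{\mathbf r}\subset\Omega_j\subset\Omega_{j+1}$. For large $k$, the measure $\nu_j^k$ lives on the compact shell $\{r_j\le|x|\le r_{j-1}\}$, on which $q$ is bounded below. By the strong Markov property, $\nu_j^k(q)\le1$ and $\nu_j^k(p)\ge b$. For the same reason, both $\nu_j^kV$ and the image of $\PP_{\nu_j^k}$ under $M$ increase with $j$.

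Along a subsequence in $k$, every $\nu_j^k$ converges weakly, say to $\nu_j$. By Lemma~\ref{basic}(d) and (e), the measures $\nu_jV$ and $\PP_{\nu_j}(M\in\cdot)$ increase with $j$, and
\[
\sup_j\EE_{\nu_j}[1\wedge M^\alpha]<\infty,\qquad\nu_j(p_{1/2})\ge b .
\]
In particular $\sup_j\nu_j(q)<\infty$. The increasing limit of $\PP_{\nu_j}(M\in\cdot)$ is finite on $(1,\infty)$, so $\sup_j\nu_j(p_r)\to0$ as $r\to\infty$. Thus Theorem~\ref{exist} provides an excursion measure $\nn$.

For $\eps<1/2$, let $\Lambda_\eps$ be the event that $|X_s|<\eps$ and $|X_t|>1/2$ for some $0<s<t$. The function $\PP_x(\Lambda_\eps)$ is excessive, and it equals $p_{1/2}(x)$ for $|x|<\eps$. So \eqref{energy} gives $\nn(\Lambda_\eps)\ge b$. As $N(1/2)<\infty$, the intersection of the $\Lambda_\eps$ has measure at least $b$.

Paths stay away from $0$ on compact subintervals of $(0,T_0)$ and have a left limit at $T_0$. Hence $\liminf_{t\downarrow0}|X_t|=0$ on this intersection, and so $X_{0+}=0$ a.e.\ there, by Theorem~\ref{exist}. The restriction of $\nn$ to $\{X_{0+}=0\}\in\FF_{0+}$ is then a non-zero continuous excursion measure.
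\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgen}\textup{(b)}]
Let $|x|\le r$. We decompose according to the unit time interval in which $Z$ first leaves the ball of radius $r$. The moment assumption and Lemma~\ref{basic}(c) give
\begin{equation}\label{overshoot}
\EE_x\big[|X_{\tau_r}|^\beta;\tau_r<\infty\big]\le C\sum_{l\ge0}\EE_x\big[|Z_l|^\beta;|Z_l|\le r\big]\le C'\,\EE_x[(M\wedge r)^\beta].
\end{equation}
For $r\le1$ the right side is at most $C''r^{\beta-\alpha}q(x)$, by Lemma~\ref{basic}(d). By Markov's inequality,
\[
0\le p(x)-\PP_x(\Omega_{\mathbf r})\le C''q(x)\sum_{j\ge1}r_{j-1}^{-\beta}\,r_j^{\beta-\alpha}.
\]
The sum can be made as small as we wish by the choice of $\mathbf r$. So the criterion in (b) is equivalent to the one in (a).

Suppose now that the criterion holds. Take $\lambda$ so large that $K_\beta1$ is bounded. For $0<\gamma<\beta$, (F) and uniform integrability make $K_\gamma$ a positive operator on $C(S)$. Its spectral radius $\varrho(\gamma)$ is positive by Lemma~\ref{basic}(a). It is log-convex by H\"older's inequality, hence continuous. By \eqref{green}, $\varrho(\gamma)<1$ if and only if $\sup_u\EE_u[M^\gamma]<\infty$.

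Fix $r>1$ with $\sup_u\PP_u(M>r)\le1/4$. By \eqref{overshoot} and H\"older's inequality, $\sup_u\EE_u[|X_{\tau_r}|^\gamma;\tau_r<\infty]\le1/2$ for small $\gamma>0$. Iterating with the strong Markov property gives $\EE_u[M^\gamma]\le2r^\gamma$. So $\varrho(\gamma)<1$ for small $\gamma$.

If $\varrho(\alpha)<1$, then $\varrho(\gamma)<1$ for some $\gamma>\alpha$, and so $p(x)\le C|x|^\gamma$. But $q(x)\ge C^{-1}|x|^\alpha$ for $|x|\le1$, which contradicts the criterion. Hence $\varrho(\theta)=1$ for some $\theta\in(0,\alpha]$.

The adjoint of a positive operator on $C(S)$ has a positive eigenmeasure for the spectral radius \cite{KR}. So $\mu K_\theta=\mu$ for some probability measure $\mu$, and $\theta$ is a Cram\'er number by Lemma~\ref{subinv}.
\end{proof}

\end{document}
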